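\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathpazo,hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Str}{\mathbf{S}}
\newcommand{\Eo}{\widehat{E}}
\newcommand{\st}[1]{\langle #1\rangle}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Weak}{Weak}
\DeclareMathOperator{\val}{val}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
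\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Planar Lov\'asz theorems for matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Man\v{c}inska and Roberson, homomorphism counts from planar graphs determine a graph up to quantum isomorphism. Corey, Joswig, Schanz, Wack and Weber asked for a version of this theorem for matroids. We answer their question for both standard kinds of matroid maps. Counts of strong maps from planar graphs, even from those of bounded treewidth, determine every matroid up to isomorphism. The four notions of quantum isomorphism attached to the axiom systems also coincide with isomorphism. Counts of weak maps from sparse paving matroids with planar incidence graph characterize a coarser quantum isomorphism, which is undecidable in rank $3$.
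\end{abstract}

\maketitle

\section{Introduction}

A finite graph is determined by the numbers of homomorphisms that it receives from all graphs. This is a theorem of Lov\'asz \cite{Lovasz}, and much recent work asks what remains of it when the test graphs are restricted. Graphs of bounded treewidth detect exactly the properties expressible in counting logic with boundedly many variables \cite{Dvorak}, and these do not determine a graph \cite{CFI}. Planar graphs determine a graph exactly up to quantum isomorphism \cite{MR}, a relation that is strictly coarser than isomorphism and undecidable \cite{AMRSSV}. Roberson \cite{Roberson} conjectured that no proper minor-closed class of test graphs determines all graphs. This was recently proved by Kristj\'ansson, Moore, Neuen, Roberson, Seppelt and Young \cite{KMNRSY}.

Quantum symmetry of matroids was introduced by Corey, Joswig, Schanz, Wack and Weber \cite{CJSWW}. They attach a quantum automorphism group to each of four axiom systems: independent sets, bases, flats and circuits. They prove that a matroid is determined by the numbers of its strong maps to all matroids, and they single out as the key open question whether the theorem of Man\v{c}inska and Roberson has a counterpart for matroids \cite[\S6]{CJSWW}. Corey, Schmidt and Wack \cite{CSW} later defined isomorphism games for matroids and found nonisomorphic matroids for which one of these games has a perfect quantum strategy.

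We answer the question twice. The first answer uses strong maps and the relations of \cite{CJSWW}; the terminology is explained in \S\ref{sec:prelim}.

\begin{theoremA}
There is an absolute constant $k$ such that, for any two matroids $\sM$ and $\sN$ and any integer $g$, the following are equivalent.
\begin{enumerate}
\item $|\Hom(\sM[\Gamma],\sM)|=|\Hom(\sM[\Gamma],\sN)|$ for all planar graphs $\Gamma$.
\item The same holds for all planar graphs $\Gamma$ of treewidth at most $k$ and girth at least $g$.
\item $\sM$ and $\sN$ are quantum isomorphic with respect to one, or all, of the four axiom systems.
\item $\sM$ and $\sN$ are isomorphic.
\end{enumerate}
\end{theoremA}

The equivalence of (1) and (3) is the literal analog of the graph theorem, but it holds because both conditions collapse to isomorphism. The main content is the implication from (2) to (4). It needs no hypothesis on rank, connectivity or representability. It shows that Roberson's conjecture fails for strong maps of matroids, and that the Cai--F\"urer--Immerman obstruction disappears as well.

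The relations of \cite{CJSWW} require individual monomials to vanish, as in Bichon's definition for graphs \cite{Bichon}. If we require instead that the tensor of bases be preserved, as Banica \cite{Banica} does for the adjacency matrix, we obtain a relation that does not collapse. We call it Banica isomorphism. It is detected by weak maps.

\begin{theoremB}
Let $r\geq 3$. Two matroids of rank $r$ are Banica isomorphic if and only if they receive the same number of weak maps from every sparse paving matroid of rank $r$ whose incidence graph of elements and nonbases is planar. For simple matroids of rank $3$ this relation is undecidable, and hence strictly coarser than isomorphism.
\end{theoremB}

The proof of Theorem A has three parts. In \S\ref{sec:strong} we show that planar graphs can simulate Boolean formulas whose variables range over \emph{sets of hyperplanes}. Such variables can cross one another in the plane, which is impossible for variables that range over the vertices of a graph. The interpolation with series--parallel networks used there is in the spirit of Lov\'asz and Szegedy \cite{LS}. In \S\ref{sec:identify} we show that boundedly many such variables identify any matroid. Quantum isomorphisms are treated in \S\ref{sec:quantum}. Theorem B is proved in \S\ref{sec:weak}. Its quantum group input is the extension of \cite{MR} to constraint functions by Cai and Young \cite{CY}, and its undecidability comes from Slofstra \cite{Slofstra}. We make no claim about the games of \cite{CSW}.

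\subsection*{Conventions and notation}
Matroids are finite, and our reference for them is \cite{Oxley}. We write $A+x$ and $A-x$ for adding and removing an element. Points and lines are flats of rank $1$ and $2$. Graphs have no loops but may have parallel edges, and $\sM[\Gamma]$ is the cycle matroid of $\Gamma$. All $C^*$-algebras are unital and nonzero.

\section{Maps and quantum isomorphisms of matroids}
\label{sec:prelim}

Given a matroid $\sM$, adjoin a new loop $o$ and denote the enlarged ground set by $\Eo(\sM)$. Consider a function $f:\Eo(\sL)\to\Eo(\sM)$ with $f(o)=o$. It is a \emph{strong map} if the preimage of each flat is a flat. It is a \emph{weak map} if $\rank f(A)\leq\rank A$ for all $A$. See \cite[Chapters 8 and 9]{White}. The sets of these maps are denoted by $\Hom(\sL,\sM)$ and $\Weak(\sL,\sM)$.

A \emph{magic unitary} is a matrix $u=(u_{ab})$ of projections in a $C^*$-algebra whose rows and columns all sum to $1$. Distinct entries in a row or column are then orthogonal. For tuples $A$ and $B$ of the same length $l$, put $u_{AB}=u_{a_1b_1}\cdots u_{a_lb_l}$. Summing $u_{AB}$ over all $A$, or over all $B$, gives $1$.

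Following \cite{CJSWW}, a tuple without repetitions is an \emph{independent}, \emph{basis}, \emph{flat} or \emph{circuit tuple} if its underlying set is of that kind. In addition, $(a,a)$ is a circuit tuple when $a$ is not a loop. We denote these four axiom systems by $\cI,\cB,\cF,\cC$, and write $\beta_{\sM}$ for the indicator function of the basis tuples.

\begin{definition}
Let $\cS\in\{\cI,\cB,\cF,\cC\}$. The matroids $\sM$ and $\sN$ are \emph{$\cS$-quantum isomorphic} if there is a magic unitary $u$ indexed by $E(\sM)\times E(\sN)$ such that $u_{AB}=0$ whenever exactly one of $A$ and $B$ is an $\cS$-tuple. They are \emph{Banica isomorphic} if they have the same rank $r$ and there is a magic unitary with $u^{\otimes r}\beta_{\sN}=\beta_{\sM}$, that is,
\[
\sum_{B}\beta_{\sN}(B)\,u_{AB}=\beta_{\sM}(A)\qquad\text{for all }A\in E(\sM)^r.
\]
\end{definition}

For $\sM=\sN$, the first set of relations defines the quantum automorphism groups of \cite{CJSWW}. We collect some standard facts.

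\begin{lemma}\label{lem:magic}
Let $u$ be a magic unitary.
\begin{enumerate}
\item It is square, and there is a bijection $\sigma$ with $u_{a\sigma(a)}\neq0$ for all $a$.
\item If $f,f'$ are scalar functions with $\sum_b u_{ab}f'(b)=f(a)$ for all $a$, then $u_{ab}=0$ unless $f(a)=f'(b)$.
\item If $u_{ab}u_{cd}u_{ax}=0$ for all $x\neq b$, then $u_{ab}$ and $u_{cd}$ commute.
\item Suppose that both index sets carry equivalence relations, and that $u_{ab}u_{cd}=0$ whenever exactly one of $a\sim c$ and $b\sim d$ holds. For classes $P,Q$ and $a_0\in P$, $b_0\in Q$, we have
\[
v_{PQ}:=\sum_{b\in Q}u_{a_0b}=\sum_{a\in P}u_{ab_0}.
\]
The matrix $v$ is a magic unitary, and $|P|=|Q|$ whenever $v_{PQ}\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply a state and use Birkhoff's theorem. For (2), multiply by $u_{ab}$. In (3), the product $u_{ab}u_{cd}=u_{ab}u_{cd}u_{ab}$ is self-adjoint. In (4), the product of the row sums for two choices of $a_0$ equals each of its factors. So the row sum is a projection $v$ that does not depend on $a_0$. Likewise the column sum is a projection $v'$ that does not depend on $b_0$. The claims follow from $|P|v=|Q|v'$.
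\end{proof}

The direction of the maps in Theorem A is opposite to that in \cite[\S6]{CJSWW}. The next example shows that this is necessary.

\begin{example}
Let $\sM$ and $\sN$ be simple of rank $3$ on ten points, with exactly two three-point lines and no longer lines. Let these lines be disjoint in $\sM$ and meet in $\sN$. A strong map from either matroid to a binary matroid $\sL$ pulls $\sL$ back to a binary quotient. This quotient cannot have rank $3$, since $\sM$ and $\sN$ are not binary. It cannot have rank $2$, since three lines do not cover ten points. So the number of such maps depends only on $\sL$ and on the number of flats of each size. Hence $|\Hom(\sM,\sL)|=|\Hom(\sN,\sL)|$ for all binary $\sL$, and in particular for all planar graphic $\sL$.
\end{example}

\section{Strong maps from planar graphs}
\label{sec:strong}

Let $\sX$ be a matroid and let $\cH=\cH(\sX)$ be its set of hyperplanes. For $x\in\Eo(\sX)$ and $Y\subseteq\cH$, define
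\[
Z_x=\{H\in\cH : x\in H+o\},\qquad w(Y)=|\{x\in\Eo(\sX): Z_x=Y\}|.
\]
Denote by $\Str(\sX)$ the relational structure whose elements are the subsets of $\cH$, with the relations
\[
Y\cap Y'=Y'',\qquad Y'=\cH\setminus Y,\qquad |Y|=j,\qquad w(Y)=j\qquad(j=0,1,2,\dots).
\]
Two structures are \emph{$C^l$-equivalent} if they satisfy the same first-order sentences with counting quantifiers and at most $l$ variables. Variables may be reused. The main result of this section is the following.

\begin{theorem}\label{thm:simulate}
For every $l$ there is a $k\geq2$ with the following property. Suppose that, for some $g$, the matroids $\sM$ and $\sN$ receive the same number of strong maps from $\sM[\Gamma]$ for all planar graphs $\Gamma$ of treewidth at most $k$ and girth at least $g$. Then $\Str(\sM)$ and $\Str(\sN)$ are $C^l$-equivalent.
\end{theorem}

For the rest of the section, $\sM$ and $\sN$ satisfy this hypothesis for some $k\geq2$, and $\sX$ stands for either of them. Taking $\Gamma$ to be a single edge shows that $n=|\Eo(\sX)|$ is the same for both.

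\subsection{Series and parallel products}
A \emph{state} is a function $\sigma:\cH\to\{0,1,2\}$. Let $A(\sX)$ be the $\Q$-vector space with a basis element $[\sigma]$ for each state. A labeling of the edges of a graph $\Gamma$ by states is \emph{valid} if there is no hyperplane $H$ and no cycle along which the values of the labels at $H$ sum to exactly $1$. Give valid labelings the value $1$ and all others the value $0$. Extending multilinearly defines $\val_{\sX}(\Gamma)$ for edge labels in $A(\sX)$.

For $x\in\Eo(\sX)$, let $\sigma_x$ be $0$ on $Z_x$ and $1$ elsewhere, and put $e=\sum_x[\sigma_x]$. A set of edges is a flat of $\sM[\Gamma]$ exactly when no cycle has precisely one edge outside it, and every flat of $\sX$ is an intersection of hyperplanes. Therefore
\begin{equation}\label{eq:val}
\val_{\sX}(\Gamma)=|\Hom(\sM[\Gamma],\sX)|\quad\text{when all edges are labeled }e.
\end{equation}

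We define two commutative and associative products on $A(\sX)$. The \emph{series product} is $[\sigma][\tau]=[\min(\sigma+\tau,2)]$. The \emph{parallel product} $[\sigma]\parallel[\tau]$ is zero if $\sigma(H)+\tau(H)=1$ for some $H$, and is $[\min(\sigma,\tau)]$ otherwise. The value of a graph does not change if an edge labeled $ab$ is replaced by two edges in series labeled $a$ and $b$. The same holds for $a\parallel b$ and two parallel edges.

For $Z\subseteq\cH$, let $\st{Z}$ be the basis element whose state is $0$ on $Z$ and $2$ elsewhere. Then $\st{Z}\st{Z'}=\st{Z\cap Z'}$ and $\st{Z}\parallel\st{Z'}=\st{Z\cup Z'}$. The series unit is $\st{\cH}$ and the parallel unit is $\st{\emptyset}$.

For $S\subseteq\cH$, put $\chi_S([\sigma])=1$ if $\sigma$ vanishes on $S$, and $\chi_S([\sigma])=0$ otherwise. These are characters of the series product. They identify the span $A_0(\sX)$ of the elements $\st{Z}$ with the algebra of functions on $2^{\cH}$. We write $\iota_S\in A_0(\sX)$ for the indicator function of $S$. In particular,
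\[
\iota_\emptyset=\st{\emptyset},\qquad \iota_{\{H\}}=\st{\{H\}}-\st{\emptyset}.
\]
Put $s=\sum_x\st{Z_x}$. Each difference $[\sigma_x]-\st{Z_x}$ has square zero, so $e-s$ is nilpotent and $s$ is the semisimple part of $e$. Moreover, $\chi_S(s)=1+|\bigcap S|$ is positive, where $\bigcap\emptyset=E(\sX)$. Hence $e$ is invertible.

We now regard $e$, $s$ and the similar elements below as pairs in $A(\sM)\times A(\sN)$. Let $\cR$ be the smallest subspace of this product that contains $e$ and is closed under both multiplications.

\begin{lemma}\label{lem:labels}
If $\Gamma$ is planar, has treewidth at most $k$, and is labeled by elements of $\cR$, then $\val_{\sM}(\Gamma)=\val_{\sN}(\Gamma)$.
\end{lemma}

\begin{proof}
Each label is a linear combination of series--parallel expressions in $e$. Since $e$ is invertible in a finite-dimensional algebra, it is a linear combination of its own powers with exponents at least $\max(g,2)$. Expanding, we express $\val_{\sX}(\Gamma)$ as a linear combination of counts \eqref{eq:val}, with coefficients independent of $\sX$. The graphs that occur are obtained from $\Gamma$ by substituting series--parallel networks for edges and then subdividing. They are planar, of treewidth at most $k$, and of girth at least $g$.
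\end{proof}

Let $\tau_H$ be the state that is $1$ at $H$ and $2$ elsewhere. Define
\[
t=\sum_{H\in\cH}\bigl(\st{\emptyset}-[\tau_H]\bigr),\qquad c_j=\sum_{|Z|=j}\st{Z}.
\]

\begin{lemma}\label{lem:gadgets}
The number $h=|\cH(\sX)|$ is the same for $\sM$ and $\sN$, and $\cR$ contains $s$, $t$ and all $c_j$.
\end{lemma}

\begin{proof}
The series unit lies in $\cR$ because $e$ is invertible. The element $s$ lies in $\cR$ because the semisimple part of $e$ is a polynomial in $e$.

Let $s'$ be the $n$-fold parallel power of $s$. Then $\chi_S(s')$ counts the $n$-tuples in $\Eo(\sX)$ that meet $H+o$ for each $H\in S$. Every tuple that meets $(\bigcap S)+o$ is counted, so
\[
\chi_S(s')\geq n^n-(n-\chi_S(s))^n.
\]
Equality holds if $|S|\leq1$. If $|S|\geq2$, then each $H\in S$ has an element outside $\bigcap S$. A tuple listing the elements outside $(\bigcap S)+o$ then shows that the inequality is strict. Also, $\chi_S(s)=n$ only for $S=\emptyset$. Thus the pair of numbers $(\chi_S(s),\chi_S(s'))$ tells us whether $|S|$ is $0$, $1$ or larger, by the same rule for $\sM$ and $\sN$. By polynomial interpolation, $\cR$ contains
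\[
\st{\emptyset},\qquad \iota=\sum_H\iota_{\{H\}},\qquad \kappa=\sum_H\frac{\iota_{\{H\}}}{n-\chi_{\{H\}}(s)}.
\]
The product $([\sigma_x]-\st{Z_x})\,\iota_{\{H\}}$ is zero for $x\in H+o$ and equals $[\tau_H]-\st{\emptyset}$ otherwise. Hence $t=(s-e)\kappa\in\cR$.

Two parallel edges labeled $\st{\cH}$ and $t$ have value $|\cH|$. So $h$ is the same for both matroids by Lemma \ref{lem:labels}. It follows that $p=\iota+h\st{\emptyset}=\sum_H\st{\{H\}}$ lies in $\cR$. Its summands are idempotents for the parallel product, so $c_j=\binom{p}{j}$ for that product.
\end{proof}

The element $t$ performs measurements that do not disturb one another. Suppose that some edges of $\Gamma$, called \emph{solid}, have labels of the form $\st{Z}$, and that the others, called \emph{chords}, are labeled $t$. We say that a solid edge labeled $\st Z$ \emph{carries} $Z$. For a chord $c$, let $\nu(c)$ be the number of hyperplanes $H$ such that the ends of $c$ are joined by a solid path all of whose sets contain $H$. Then
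\begin{equation}\label{eq:chords}
\val_{\sX}(\Gamma)=\prod_c\nu(c).
\end{equation}
Indeed, expand all the labels $t$. A chord never has the value $0$ at a hyperplane. So a cycle of sum $1$ at $H$ consists of one chord in the state $\tau_H$ and a solid path whose sets contain $H$. Validity is therefore a separate condition for each chord, and the sum factors.

More generally, a chord labeled by a polynomial $P(t)$ in the parallel product contributes the factor $P(\nu(c))$. So for $0\leq j\leq h$ there is a label $t_j\in\cR$ that contributes $1$ if $\nu(c)=j$ and $0$ otherwise.

\subsection{Boolean formulas}
Let $\varphi$ be a formula in conjunctive normal form with nonempty clauses and with variables $y_1,\dots,y_m$, some of which are \emph{marked}. A \emph{solution} in $\sX$ is a tuple of sets $Y_i\subseteq\cH$ such that, for each $H\in\cH$, declaring $y_i$ true exactly when $H\in Y_i$ satisfies $\varphi$. For $\mathbf{j}\in\{0,\dots,h\}^m$, put
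\[
W_{\sX}(\varphi,\mathbf j)=\sum_{Y}\ \prod_{y_i\text{ marked}}w(Y_i),
\]
where $Y$ runs over the solutions with $|Y_i|=j_i$ for all $i$. The \emph{incidence graph} of $\varphi$ has one edge for each occurrence of a variable in a clause.

\begin{lemma}\label{lem:formula}
Suppose that the incidence graph $G$ of $\varphi$ is planar. There is a planar graph $\Gamma$ with labels in $\cR$ such that $\val_{\sX}(\Gamma)=W_{\sX}(\varphi,\mathbf j)$ for $\sX=\sM,\sN$. The treewidth of $\Gamma$ is bounded in terms of the treewidth and the maximum degree of $G$.
\end{lemma}

\begin{proof}
Draw $G$ in the plane. We replace its vertices by polygons and its edges by strips.

Each polygon consists of a solid path and a chord joining its ends. The path has one edge, called a \emph{port}, for each incident edge of $G$, in the cyclic order of the drawing. For a clause, the chord is labeled $t_0$. For the variable $y_i$, the chord is labeled $t_{j_i}$, and the path has one extra edge. If $y_i$ is unmarked, the extra edge is labeled $c_{j_i}$. If $y_i$ is marked, it is labeled $s$ and receives a parallel chord labeled $t_{j_i}$.

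For an occurrence of $y_i$ in a clause, put $q=3$ if it is positive and $q=4$ if it is negated. Take a solid path $v_0v_1\cdots v_{q+1}$ whose edges are labeled alternately $c_{j_i}$ and $c_{h-j_i}$, starting with $c_{j_i}$. Add the chords $v_{a-1}v_{a+1}$, labeled $t_0$, for $1\leq a\leq q$. This is a strip of triangles with $v_0v_1$ and $v_qv_{q+1}$ on its boundary. Identify these two edges with the ports of the variable and of the clause, so that the strip follows the edge of $G$ without twisting. Call $v_1\cdots v_q$ the \emph{interior} of the strip.

The resulting graph $\Gamma$ is planar. It arises from $G$ by substituting pieces whose size is bounded in terms of the maximum degree, which gives the bound on its treewidth.

Expand the solid labels, so that each solid edge carries a set. By \eqref{eq:chords}, a term can be nonzero only if consecutive edges of each strip carry disjoint sets. Consider such a term. Each chord was drawn next to a particular solid path. Every solid cycle contains at least two entire interiors, while this particular path meets at most one. Hence any other solid path between the ends of the chord contains an entire interior, and its sets have empty intersection. So $\nu$ is simply the size of the intersection of the sets along the particular path.

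The chords now impose the following conditions, and no others. All solid edges in the polygon of $y_i$ carry sets of size $j_i$ with an intersection of size $j_i$, so they carry one set $Y_i$. Consecutive sets in a strip are complementary. Thus a port of a clause carries the set of hyperplanes at which the corresponding literal is false. These sets have empty intersection for each clause. Therefore the nonzero terms correspond to the solutions with the prescribed sizes, and each label $s$ contributes the factor $w(Y_i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simulate}]
We may assume $l\geq3$. Two finite relational structures are $C^l$-equivalent if and only if they receive the same number of homomorphisms from every finite structure of treewidth less than $l$. This is due to Dvo\v{r}\'ak \cite{Dvorak} for graphs, and to Dawar, Jakl and Reggio \cite{DJR} in general. Only the relations with $j\leq\max(n,h)$ matter here.

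Let $\Phi$ be a structure of treewidth less than $l$. The relations of intersection and complement are expressed by clauses of length at most $3$. The indicator of $w(Y)=j$ is a polynomial in $w(Y)$. A power of $w(Y)$ is obtained from marked copies of $Y$, each tied to $Y$ by two clauses expressing equality. Hence the number of homomorphisms $\Phi\to\Str(\sX)$ is a linear combination of numbers $W_{\sX}(\varphi,\mathbf j)$, with coefficients independent of $\sX$. Each $\varphi$ has a tree decomposition whose bags contain at most $l$ variables and in which the variables of each clause lie in a common bag. We may assume that the tree has maximum degree $3$ and that the clauses are assigned to distinct nodes.

Draw the tree in the plane with a disc for each node. In each disc, place a copy of every variable in the bag, together with the clause of the node. Mark one copy of each marked variable. Tie copies in adjacent discs by equality clauses. We can draw the incidence graph so that all crossings lie in the discs, with boundedly many in each.

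Now remove the crossings, as in \cite{Lichtenstein}. There is a planar circuit of NAND gates with inputs $x,y$ and outputs $x',y'$, in this cyclic order, such that $x'=x$ and $y'=y$ \cite{McColl}. A gate $z=\neg(x\wedge y)$ is expressed by the clauses
\[
x\vee z,\qquad y\vee z,\qquad \neg x\vee\neg y\vee\neg z,
\]
which can be drawn in a disc with $x,y,z$ on its boundary. Insert this circuit at every crossing, with a new unmarked variable for the output of each gate.

The new variables are determined by the old ones. So $W_{\sX}(\varphi,\mathbf j)$ is a sum of numbers $W_{\sX}(\varphi',\mathbf j')$ for the resulting formula $\varphi'$, taken over the sizes of the new variables. The incidence graph of $\varphi'$ is planar. It has boundedly many vertices and edges at each disc, and its edges join equal or adjacent discs. Its degree and treewidth are therefore bounded in terms of $l$. For $k$ large in terms of $l$, Lemmas \ref{lem:formula} and \ref{lem:labels} show that these numbers agree for $\sM$ and $\sN$.
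\end{proof}

\section{Identifying a matroid by sets of hyperplanes}
\label{sec:identify}

Together with Theorem \ref{thm:simulate}, the next result proves that (2) implies (4) in Theorem A.

\begin{theorem}\label{thm:identify}
There is an absolute constant $l$ such that any two matroids with $C^l$-equivalent structures $\Str(\sM)$ and $\Str(\sN)$ are isomorphic.
\end{theorem}

We represent a flat by the set of hyperplanes containing it. The points are then the sets $Y\neq\cH$ with $w(Y)>0$, and $w(Y)$ is the size of the parallel class. The hyperplanes are the singletons. Containment, join and meet of flats are given by fixed formulas.

Given some elements of $\Str(\sM)$ as parameters, we call an element \emph{definable} if it is the unique solution of a formula with an absolutely bounded number of variables. The length of the formula is unrestricted. Substituting one definition into another does not increase the bound, since variables can be reused. Our aim is to make almost all points definable from a bounded number of parameters. We begin with a lemma on connectivity.

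\begin{lemma}\label{lem:link}
Let $\sM$ be simple and let $T$ be a spanning set such that $\sM|T$ is connected. Let $y$ be a point that is not the intersection of two flats spanned by subsets of $T$, and let $y'\neq y$ be another point. If $x,x',y$ are independent, then there is $A\subseteq T$ such that $A\sqcup\{x,x',y\}$ is a basis and $y'\notin\cl(A+y)$.
\end{lemma}

\begin{proof}
Let $r=\rank\sM$, and note that $y\notin T$. We first show that $T$ is connected in $\sM/y$. Otherwise it has a partition into nonempty sets with $\rank(T_1+y)+\rank(T_2+y)=r+1$. Since $\sM|T$ is connected, $\rank T_1+\rank T_2\geq r+1$. So $y$ lies in $\cl T_1\cap\cl T_2$. This flat has rank at most $1$ by submodularity, which contradicts the hypothesis on $y$.

It follows that the restriction $\sM'$ of $\sM/y$ to $T\cup\{x,x',y'\}$ is connected. If $y'\in\{x,x'\}$, any extension of $\{x,x'\}$ by elements of $T$ to a basis of $\sM'$ will do. Otherwise, choose a circuit $C$ of $\sM'$ that contains $y'$ and meets $\{x,x'\}$, with $C\setminus\{x,x'\}$ minimal. We claim that $I=(C-y')\cup\{x,x'\}$ is independent in $\sM'$.

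If not, we may assume that $x\in C$, that $x'\notin C$, and that there is a circuit $C'\subseteq C-y'+x'$. It contains some $z\notin\{x,x'\}$. Strong circuit elimination gives a circuit through $y'$ inside $(C\cup C')-z$. This circuit contains $x'$, which contradicts the choice of $C$.

Extend $I$ by elements of $T$ to a basis $A\sqcup\{x,x'\}$ of $\sM'$. The fundamental circuit of $y'$ is $C$, so $A$ does not span $y'$ in $\sM'$.
\end{proof}

\begin{proposition}\label{prop:name}
Let $\sM$ be connected of rank $r\geq2$. There are ten parameters and a sublattice $\cD$ of the lattice of flats such that every member of $\cD$ is definable, and the points outside $\cD$, if there are any, lie on a line spanned by two points of $\cD$.
\end{proposition}

\begin{proof}
We work in the simplification of $\sM$.

\medskip\noindent\textbf{Step 1: a basis.}
Choose a basis $B$ and take the set $\{\cl(B-b):b\in B\}$ as a parameter. The points of $B$ are those that lie on exactly $r-1$ of these hyperplanes. The \emph{trace} of a hyperplane $H$ is $B\setminus H$. The \emph{support} of a point $z\notin B$ is the part of its fundamental circuit that lies in $B$. If $b$ and $b'$ lie in the support of $z$, we call them adjacent; the hyperplane $\cl(B-b-b'+z)$ then has trace $\{b,b'\}$. Since $\sM$ is connected, this defines a connected graph on $B$.

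Choose a rooted spanning tree, order the children of each vertex, and take the root as a parameter. For each vertex $p$ with first child $b$, choose a hyperplane with trace $\{p,b\}$. Let $P_1$ be the set of these hyperplanes.

For consecutive children $b,b'$ of $p$, choose a hyperplane with trace $\{b,b'\}$ or $\{p,b,b'\}$, and let $P_2$ be the set of these. Such a hyperplane exists if $b$ and $b'$ are adjacent. If they are not, take $z$ with $p,b$ in its support and $z'$ with $p,b'$ in its support. In the rank $3$ contraction by $B\setminus\{p,b,b'\}$, the line through $z$ and $z'$ avoids $p$, $b$ and $b'$, as required.

Take $P_1$ and $P_2$ as parameters. The first child of $p$ is the unique $b$, other than the parent of $p$, such that $\{p,b\}$ is a trace from $P_1$. The successor of a child $b$ of $p$ is the unique $b'\neq p$, other than the predecessor of $b$, such that $\{b,b'\}$ or $\{p,b,b'\}$ is a trace from $P_2$. By induction, every point of $B$ is definable.

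\medskip\noindent\textbf{Step 2: a connected spanning set.}
By connectivity, there are points $z_1,\dots,z_m\notin B$ whose supports $S_j$ cover $B$, such that each $S_j$ with $j\geq2$ meets $S_1\cup\dots\cup S_{j-1}$ without being contained in it. Choose $b_j\in S_j$ outside the earlier supports. Take as a parameter the set $P_3$ of hyperplanes
\[
\cl(B-b_j-b+z_j),\qquad 1\leq j\leq m,\quad b\in S_j-b_j.
\]
Their traces $\{b_j,b\}$ are distinct, so each of them is definable. The meet of $\cl S_j$ with those of index $j$ is $z_j$. So all points of $T=B\cup\{z_1,\dots,z_m\}$ are definable, and $\sM|T$ is connected.

\medskip\noindent\textbf{Step 3: the remaining points.}
Let $\cD$ start as the sublattice generated by the points of $T$. We enlarge it in rounds, always passing to the generated sublattice. A point $x\notin\cD$ has a \emph{twin}, by which we mean a point $x'\neq x$ that lies in every member of $\cD$ containing $x$. At the start of round $i$ we choose a point $y_i\notin\cD$ and record a twin $y_i'$ for the lattice at that moment. At the end of the round $y_i$ will belong to $\cD$.

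In rounds $1$ and $2$, choose $y_i\notin\cD$ arbitrarily, take it as a parameter, and add it to $\cD$. In round $i\geq3$, choose $y_i\notin\cD$ off the line through $y_{i-1}$ and $y_{i-2}$. The process stops when no choice is possible, and at that stage the last assertion of the proposition holds.

In round $i\geq3$, write $x=y_i$ and repeat the following step while $x\notin\cD$. Choose a current twin $x'$ of $x$. For some $a\in\{i-1,i-2\}$, the point $y_a$ is off the line through $x$ and $x'$. By Lemma \ref{lem:link}, there is a flat $K=\cl(A+y_a)\in\cD$ of rank $r-2$ such that
\[
y_a'\notin K\qquad\text{and}\qquad H=\cl(K+x)\text{ is a hyperplane that misses }x'.
\]
In particular $H\notin\cD$. Add $H$ to $\cD$ and give it the color $i$ modulo $3$. The round ends because $\cD$ grows at each step. The three color classes are our last parameters.

We claim that $H$ is the only hyperplane that contains $K$, has this color, and was not added earlier. Suppose that $H'\supseteq K$ has the same color and is added later, in round $i'$, using the flat $K'$.

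If $K'\neq K$, then $H'=K\vee K'$ was in $\cD$ before it was added, which is impossible. So $K'=K$. If $i'=i$, then $H'=\cl(K+x)=H$, which is also impossible. Hence $i'\geq i+3$. Then, for some $a'\geq i'-2>i$, the flat $K'$ contains $y_{a'}$ and misses $y'_{a'}$. But $K$ was already in $\cD$ at the start of round $a'$, so this contradicts the choice of the twin $y'_{a'}$. This proves the claim.

By induction on the order in which they were added, all these hyperplanes are definable. Hence so is every member of $\cD$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:identify}]
First suppose that $\sM$ and $\sN$ are loopless and connected. In rank $1$ the matroid is determined by $w(\emptyset)$, so assume that $\rank\sM\geq2$. Choose parameters for $\sM$ as in Proposition \ref{prop:name}. Since the structures are finite and $C^l$-equivalent, there are parameters for $\sN$ that satisfy the same formulas with $l$ variables.

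For $l$ large enough, the formula defining a point $x\in\cD$ therefore defines a point $x^*$ of $\sN$ of the same weight. For each set $A$ of points of $\cD$, the flat $\cl A$ is definable. So $x\in\cl A$ if and only if $x^*\in\cl A^*$, and $x\mapsto x^*$ preserves ranks.

Let $U$ be the set of points outside $\cD$. If it is nonempty, let $\ell$ be the line containing it. For $x\in U$ and $A$ as above, we have
\begin{equation}\label{eq:generic}
x\in\cl A\quad\Longleftrightarrow\quad\ell\subseteq\cl A,
\end{equation}
since otherwise $x=\ell\wedge\cl A$ would lie in $\cD$. These facts are expressed by formulas with boundedly many variables, and so is the number of points of each weight in $U$. They therefore hold for the remaining points of $\sN$ and the corresponding line.

The rank of a set with one point from $U$ is determined by \eqref{eq:generic}. Two points from $U$ span $\ell$, and may be replaced by the two points of $\cD$ that span it. Hence any weight-preserving bijection between the remaining points extends $x\mapsto x^*$ to an isomorphism.

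In general, the number of loops is $w(\cH)-1$. The other components correspond to the minimal nonempty sets $P\subseteq\cH$ such that, for every point $Y$, the set $\cH\setminus Y$ is contained in $P$ or disjoint from it. The structure of such a component consists of the subsets of $P$, where a proper subset $Y$ has weight $w(Y\cup(\cH\setminus P))$ and $P$ has weight $1$. So sentences about a component become formulas in $P$ with a bounded number of additional variables. By the connected case, such formulas separate the isomorphism types of the components of $\sM$ and $\sN$. A counting quantifier over $P$ shows that each type occurs equally often in both.
\end{proof}

Forests see only the size of the ground set, so the constant $k$ in Theorem A is at least $2$. We have not tried to optimize it.

\begin{question}
Is every matroid determined by the numbers of strong maps that it receives from series--parallel graphs?
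\end{question}

\section{Quantum isomorphisms for the four axiom systems}
\label{sec:quantum}

The following theorem completes the proof of Theorem A, whose other implications are immediate. It concerns the existence of an isomorphism only. The quantum automorphism groups themselves are often noncommutative \cite{CJSWW}.

\begin{theorem}\label{thm:rigid}
For each $\cS\in\{\cI,\cB,\cF,\cC\}$, matroids that are $\cS$-quantum isomorphic are isomorphic.
\end{theorem}

Let $u$ be a magic unitary witnessing the quantum isomorphism. The first two reductions repeat arguments from \cite[\S4]{CJSWW}.

For $\cS=\cF$, the ground sets are flats. So $u_{AB}=0$ if $B$ lists $E(\sN)$ and $A$ has a repetition. Summing over the last row indices gives $u_{ab}u_{cd}u_{ax}=0$ for distinct $b,d,x$. By Lemma \ref{lem:magic}(3), all entries commute. A character of the algebra they generate gives an isomorphism.

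For $\cS=\cB$, the ranks are equal, since otherwise $1=\sum_Bu_{AB}=0$ for a basis tuple $A$. Extending an independent tuple to a basis tuple, and summing over the new indices on the other side, shows that $u$ satisfies the relations for $\cI$.

Now let $\cS\in\{\cI,\cC\}$. The relations of length $1$ make $u$ block diagonal with respect to loops and nonloops. By the relations of length $2$, Lemma \ref{lem:magic}(4) applies to the parallel classes. It yields a magic unitary $v$ between the simplifications. Products of its entries are sums of monomials $u_{AB}$, so $v$ satisfies the relations for $\cS$. Its nonzero entries link classes of equal size. Theorem \ref{thm:rigid} thus follows from the next two propositions.

\begin{proposition}
Let $u$ be a $\cC$-quantum isomorphism between simple matroids. There is an isomorphism $\sigma$ with $u_{a\sigma(a)}\neq0$ for all $a$.
\end{proposition}

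\begin{proof}
Let $a\neq c$ lie in the same component, and choose a circuit tuple $(a,c,A')$. Suppose that $u_{ab}u_{cd}u_{ax}\neq0$ with $x\neq b$. Then $u_{ab}u_{cd}u_{A'B'}u_{ax}\neq0$ for some $B'$. Since $(c,A',a)$ is also a circuit tuple, both $I+b$ and $I+x$ are circuits, where $I$ consists of $d$ and the entries of $B'$.

There is a circuit inside $I+b+x-d$. It contains some $z\in I$ because $\sN$ is simple. Strong elimination of $z$ between this circuit and $I+b$ gives a circuit through $d$ inside $I+b+x-z$. It must contain both $b$ and $x$. So $(b,d,x)$ extends to a circuit tuple, whereas $(a,c,a)$ does not. Summing over the extensions of $(a,c,a)$ gives $u_{ab}u_{cd}u_{ax}=0$, a contradiction. By Lemma \ref{lem:magic}(3), rows indexed by the same component commute.

Extending pairs to circuit tuples also shows that Lemma \ref{lem:magic}(4) applies to the partitions into components. By Lemma \ref{lem:magic}(1), we can match the components so that $v_{PQ}\neq0$ for each matched pair. The entries $u_{ab}$ with $a\in P$ and $b\in Q$ form a commutative magic unitary with unit $v_{PQ}$. A character gives the required isomorphism from $P$ to $Q$.
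\end{proof}

\begin{proposition}
Let $u$ be an $\cI$-quantum isomorphism between simple matroids. There is an isomorphism $\sigma$ with $u_{a\sigma(a)}\neq0$ for all $a$.
\end{proposition}

\begin{proof}
For a line $m$ of $\sN$, put $P_{am}=\sum_{b\in m}u_{ab}$. Let $\ell$ be a line of $\sM$ and let $a,c,a'\in\ell$ with $a\neq c$. The relations of length $3$ give
\begin{equation}\label{eq:line}
u_{ab}u_{cd}P_{a'm}=u_{ab}u_{cd}\qquad(b,d\in m).
\end{equation}
Take $a'=a$ and sum over $b$. This shows that $P_{am}u_{cd}$ is self-adjoint, so $P_{am}$ commutes with $u_{cd}$ for $d\in m$. By \eqref{eq:line} again,
\[
U_{\ell m}:=P_{am}P_{cm}=\prod_{a'\in\ell}P_{a'm}
\]
is a projection that commutes with all rows indexed by $\ell$. We have $\sum_mU_{\ell m}=\sum_{b\neq d}u_{ab}u_{cd}=1$. Moreover, $U_{\ell m}u_{pq}=0$ whenever exactly one of $p\in\ell$ and $q\in m$ holds. So if $U_{\ell m}\neq0$, the entries $u_{ab}U_{\ell m}$ with $a\in\ell$ and $b\in m$ form a magic unitary with unit $U_{\ell m}$, and $|\ell|=|m|$.

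\medskip\noindent\textbf{Step 1: two-point lines.}
Suppose that $\ell=\{a,c\}$, and let $m$ be the line through $b\neq d$. If $|m|>2$, then $u_{ab}u_{cd}=u_{ab}U_{\ell m}u_{cd}=0$. If $|m|=2$, then $u_{ab}u_{cd}=u_{ab}P_{cm}$ is self-adjoint. So the rows $a$ and $c$ commute.

\medskip\noindent\textbf{Step 2: long lines.}
Call $\ell$ \emph{long} if $|\ell|\geq3$. We show that $U_{\ell m}$ then commutes with all entries of $u$. We may assume that it is nonzero, so $|m|\geq3$. Fix $p\notin\ell$ and a line $m'\neq m$, and put
\[
W_q=U_{\ell m}u_{pq}U_{\ell m'}.
\]
Then $\sum_qW_q=0$, and $W_q=0$ for $q\in m$. For $b\in m\setminus m'$ and a line $\lambda$ through $b$, consider the linear map
\[
\Psi_{b,\lambda}(W)=\sum_{a\in\ell}u_{ab}WP_{a\lambda}.
\]
Let $q\notin m$ and let $\lambda_0$ be the line through $b$ and $q$. By \eqref{eq:line}, we have $u_{ab}u_{pq}=u_{ab}u_{pq}P_{a\lambda_0}$. Hence $\Psi_{b,\lambda_0}(W_q)=W_q$. For $\lambda\neq\lambda_0$, we have $P_{a\lambda_0}P_{a\lambda}=u_{ab}$ and $u_{ab}U_{\ell m'}=0$, so $\Psi_{b,\lambda}(W_q)=0$.

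Given $q_0\notin m$, choose distinct points $b_1,b_2\in m\setminus m'$ and let $\lambda_i$ join $b_i$ to $q_0$. These two lines meet only in $q_0$. Applying $\Psi_{b_1,\lambda_1}\Psi_{b_2,\lambda_2}$ to $\sum_qW_q=0$ gives $W_{q_0}=0$. Summing over $m'$, we get $U_{\ell m}u_{pq}(1-U_{\ell m})=0$ for all $q$, which proves the claim.

\medskip\noindent\textbf{Step 3: the isomorphism.}
Pass to an irreducible representation of the algebra generated by $u$. By Step 2, each long line $\ell$ has a partner $\ell^*$ with $U_{\ell\ell^*}=1$. Then $u_{ab}=0$ whenever exactly one of $a\in\ell$ and $b\in\ell^*$ holds. In particular, the row of a point on two long lines is scalar.

Partition $E(\sM)$ into blocks as follows. For each long line, the points that lie on it and on no other long line form a block. All other points are singleton blocks. By Step 1, rows in different blocks commute. The von Neumann algebras generated by the blocks therefore commute, and by irreducibility each is a factor. If $R$ is a factor and $x\in R$, $y\in R'$ are nonzero, then $xy\neq0$ \cite{MvN}. So a product of nonzero elements from distinct blocks is nonzero.

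Choose $\sigma$ by Lemma \ref{lem:magic}(1), in this representation. Let $A$ be an independent tuple, ordered by blocks. It has at most two entries in each block. If $a$ is the only entry in its block, pair it with $\sigma(a)$. If $a,c$ are the entries in the block of $\ell$, pair them with $b,d$ such that $u_{ab}u_{cd}\neq0$. Then both $\{b,d\}$ and $\{\sigma(a),\sigma(c)\}$ span $\ell^*$. The resulting tuple $B$ satisfies $u_{AB}\neq0$, so it is independent. It has the same length and closure as $\sigma(A)$, so $\sigma(A)$ is independent. The same argument applies to $\sigma^{-1}$ and the transpose of $u$.
\end{proof}

\section{Weak maps and Banica isomorphism}
\label{sec:weak}

Fix $r\geq3$. A family of $r$-subsets of a set with more than $r$ elements is \emph{sparse} if any two members share at most $r-2$ elements. Such a family is the set of nonbases of a \emph{sparse paving} matroid of rank $r$, whose circuits are the nonbases and certain sets of size $r+1$. We call this matroid \emph{incidence-planar} if the bipartite incidence graph of elements and nonbases is planar.

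\begin{theorem}\label{thm:weak}
Two matroids $\sM$ and $\sN$ of rank $r$ are Banica isomorphic if and only if $|\Weak(\sL,\sM)|=|\Weak(\sL,\sN)|$ for all incidence-planar sparse paving matroids $\sL$ of rank $r$.
\end{theorem}

An \emph{instance} $\sK$ consists of a finite set of variables and a list of $r$-tuples of variables, called constraints. It is \emph{planar} if its incidence graph is planar. For a symmetric function $D:V^r\to\mathbb R$, let $Z(\sK,D)$ be the sum, over all assignments of elements of $V$ to the variables, of the product of the values of $D$ on the constraints. We use the following case of a theorem of Cai and Young.

\begin{theorem}[{\cite[Theorem 1]{CY}}]\label{thm:CY}
Let $D,D'$ be symmetric real functions of arity $r$ on domains of the same size. Then $Z(\sK,D)=Z(\sK,D')$ for all planar instances $\sK$ if and only if $u^{\otimes r}D'=D$ for some magic unitary $u$.
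\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
Either condition implies that $n=|\Eo(\sX)|$ is the same for $\sX=\sM,\sN$; for the second, take $\sL=\sU_{r,r+1}$. Extend $\beta_{\sX}$ by zero to $\Eo(\sX)^r$ and put $D_{\sX}=1-\beta_{\sX}$.

Adjoining $o$ does not affect Banica isomorphism. In one direction, extend $u$ by a diagonal entry $1$. In the other, sum the defining relation over the last $r-1$ row indices and apply Lemma \ref{lem:magic}(2). This shows that $u$ only links elements that lie in the same number of bases. So the loops form a block, which we may replace by a permutation matrix fixing $o$. Since $u^{\otimes r}$ fixes the constant function, Theorem \ref{thm:CY} now says that $\sM$ and $\sN$ are Banica isomorphic exactly when $Z(\sK,D_{\sM})=Z(\sK,D_{\sN})$ for all planar instances $\sK$.

A function is a weak map if and only if it sends every circuit to a tuple that is not independent. So $|\Weak(\sL,\sX)|=Z(\sK,D_{\sX})$ when the constraints of $\sK$ are the nonbases of the sparse paving matroid $\sL$. This proves one implication. For the other, we may assume equality for all planar instances whose constraints form a sparse family, since isolated variables only contribute powers of $n$. We must deduce equality for all planar instances.

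Define the symmetric matrix
\[
R(x,y)=\sum_{z\in\Eo(\sX)^{r-2}}\beta_{\sX}(x,y,z)=n^{r-2}-\sum_{z}D_{\sX}(x,y,z).
\]
The rows $x$ and $y$ of $R$ agree if and only if $\cl(x)=\cl(y)$. Indeed, loops have zero rows, nonloops do not, and independent $x,y$ satisfy $R(x,x)=0<R(y,x)$. Hence
\[
R^4(x,x)+R^4(y,y)-2R^4(x,y)=\|R^2(\delta_x-\delta_y)\|^2
\]
vanishes exactly when $\cl(x)=\cl(y)$. A polynomial in this quantity, chosen for both matroids at once, is the indicator $\theta(x,y)$ of this relation. Likewise, the inverse of $c(x)=\sum_y\theta(x,y)$ is a polynomial in $c(x)$.

So $\theta(x,y)/c(x)$ is a linear combination of functions computed by planar instances with two terminals $x,y$ on the outer face, with coefficients independent of $\sX$. These instances are built from paths and cycles of at most four constraints, where each constraint has $r-2$ private variables and each cycle, and each path joining the terminals, has four constraints. In them no constraint repeats a variable, and any two constraints share at most one variable.

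In an arbitrary planar instance, replace each occurrence of a variable $x$ by a new variable $y$, and insert the factor $\theta(x,y)/c(x)$. The value does not change, because $D_{\sX}$ depends only on the closures of its arguments. Expanding gives a linear combination of planar instances in which two constraints share at most $1\leq r-2$ variables. These are sparse, as required.
\end{proof}

It remains to show that this relation differs from isomorphism. The \emph{solution group} of a linear system over $\F_2$ is generated by an involution $g_i$ for each variable and a central involution $J$. For each equation $\sum_{i\in S}x_i=b$, the $g_i$ with $i\in S$ commute and have product $J^b$. Slofstra \cite{Slofstra} proved that it is undecidable whether $J=1$. The construction below is modeled on the graphs of \cite{AMRSSV} and the magic square matroids of \cite{CSW}.

\begin{theorem}
Banica isomorphism of simple sparse paving matroids of rank $3$ is undecidable.
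\end{theorem}

\begin{proof}
We may assume that no equation is empty and that every variable occurs. We first arrange that each equation has three variables and that two equations share at most one.

Replace each equation $\sum_{i\in S}x_i=b$ by the equations
\[
y_T+y_{T'}+y_{T\triangle T'}=0\quad(T\neq T'),\qquad y_{\{i\}}+x_i=0,\qquad y_S=b,
\]
in new variables $y_T$ indexed by the nonempty subsets of $S$. Pad the short equations with new variables. Make each padding variable a point in its own copy of the affine plane of order $3$, whose twelve lines give homogeneous equations. The nine generators of such a copy commute. They are trivial, because the four lines through a point and one parallel class sum to that point. So the solution group is unchanged.

Define a matroid $\sM$ by its three-point lines. For each variable $x_i$, take points $(i,0),(i,1),m_i$ on a line. For each equation $x_i+x_j+x_k=b$, take the four lines $\{(i,\alpha),(j,\alpha'),(k,\alpha'')\}$ with $\alpha+\alpha'+\alpha''=b$. Finally, attach lines through the $m_i$, each with two new points, so that the degree of each $m_i$ is shared by no other point. Here the degree of a point is the number of three-point lines through it. Define $\sN$ in the same way from the homogeneous system. We claim that $\sM$ and $\sN$ are Banica isomorphic if and only if $J\neq1$.

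The indicator function of triples of distinct elements is preserved by every magic unitary, as one sees by inclusion--exclusion. So the defining relation is equivalent to
\begin{equation}\label{eq:T}
u^{\otimes3}T_{\sN}=T_{\sM},
\end{equation}
where $T$ is the indicator function of the ordered three-point lines.

Suppose that $J\neq1$. There is a unitary representation with $J\mapsto-1$; write $X_i$ for the image of $g_i$. Put
\begin{equation}\label{eq:block}
u_{(i,\alpha),(i,\gamma)}=\tfrac12\bigl(1+(-1)^{\alpha+\gamma}X_i\bigr),
\end{equation}
and let $u$ fix all other points. For a triple $((i,\alpha),(j,\alpha'),(k,\alpha''))$ lying over an equation, the left side of \eqref{eq:T} equals
\begin{equation}\label{eq:triple}
\tfrac12\bigl(1+(-1)^{\alpha+\alpha'+\alpha''}X_iX_jX_k\bigr).
\end{equation}
This agrees with $T_{\sM}$ because $X_iX_jX_k=(-1)^b$. For triples in $\{(i,0),(i,1),m_i\}$, the relation follows from orthogonality within the block \eqref{eq:block}. For the remaining triples it is immediate.

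Conversely, suppose that \eqref{eq:T} holds. Summing over two row indices and using Lemma \ref{lem:magic}(2), we see that $u$ preserves degrees. So it fixes each $m_i$. Now take $m_i$ as the first row index and sum over the third. This shows that $u$ preserves the set of points that share a three-point line with $m_i$. Among these points, only $(i,0)$ and $(i,1)$ have degree larger than $1$. Hence $u$ has blocks \eqref{eq:block} for some self-adjoint unitaries $X_i$. Comparing \eqref{eq:triple} with $T_{\sM}$ gives $X_iX_jX_k=(-1)^b$ for every equation. In particular, $X_iX_j=\pm X_k$ is self-adjoint, so these three operators commute. We obtain a representation of the solution group with $J\mapsto-1$, and so $J\neq1$.
\end{proof}

Since isomorphism of matroids is decidable and implies Banica isomorphism, this completes the proof of Theorem B.

\end{document}
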